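\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\RH}{RH}

\title{The range of the quantum rim-hook rule for quiver flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Gu and Kalashnikov gave a presentation of the quantum cohomology of a Fano quiver flag variety, and a rim-hook rule for multiplying in it. We find the exact range of both statements in torus-equivariant cohomology. The presentation holds if and only if the anticanonical class is nef. The rule computes the Gromov--Witten invariants of the classical Schur basis if and only if, in addition, the Tits form of the quiver is positive on an explicit finite set. The second condition always holds for Dynkin quivers, but fails for some Fano fourfolds. A quantum Giambelli formula corrects the rule throughout the nef range. We also obtain a quantum Chevalley formula indexed by positive roots.
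\end{abstract}
\maketitle

\section*{Introduction}
Consider an acyclic quiver $Q$ with vertices $0,\dots,\rho$, where $0$ is the only source and $s(a)<t(a)$ for every arrow $a$. Fix ranks $r_0=1,r_1,\dots,r_\rho$. The quiver flag variety $X=M_\theta(Q,\br)$ is a GIT quotient of the space of representations of $Q$. By Craw \cite{Craw}, it is also a tower of Grassmann bundles, whose $i$th step parametrises rank $r_i$ quotients $W_i$ of $\bigoplus_{t(a)=i}W_{s(a)}$. Put
\[s_i=\sum_{t(a)=i}r_{s(a)},\qquad s_i'=\sum_{s(a)=i}r_{t(a)},\qquad k_i=s_i-r_i.\]
As usual we assume $r_i,k_i>0$. The anticanonical class is $-K_X=\sum_i(s_i-s_i')c_1(W_i)$.

Under the condition $s_i>s_i'$ for all $i$, which makes $X$ Fano, Gu and Kalashnikov \cite{GK} presented the quantum cohomology of $X$ in terms of its abelianisation. They deduced a rim-hook rule extending that of \cite{BCF} for Grassmannians. In this paper, we determine for which $X$ the presentation is valid, and for which $X$ the numbers produced by the rule are Gromov--Witten invariants.

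We work equivariantly for the torus $T$ which scales the arrows. Let $R=H_T^*(\mathrm{pt},\QQ)=\QQ[t_a]$ and $H=H_T^*(X,\QQ)$. Write $QH_T(X)$ for $H[[q_1,\dots,q_\rho]]$ with the small quantum product $*$, where $q_i$ records the degree of $W_i$. The group $W=\prod S_{r_i}$ permutes variables $x_{ij}$, $1\le j\le r_i$. The ring $\Lambda=R[x]^W$ maps to $H$ by taking the $x_{ij}$ to be the Chern roots of $W_i$. Set $x_{01}=0$, $\omega=\prod_i\prod_{j<l}(x_{ij}-x_{il})$, and
\[A_i(y)=\prod_{t(a)=i}\prod_l(y-x_{s(a)l}-t_a),\qquad B_i(y)=\prod_{s(a)=i}\prod_l(x_{t(a)l}-y-t_a).\]
Let $I_q^{ab}\subset R[x][[q]]$ be the ideal generated by
\begin{equation}\label{eq:rel}
A_i(x_{ij})-(-1)^{r_i-1}q_iB_i(x_{ij}),
\end{equation}
and let $\cR=\Lambda[[q]]/\{f:\omega f\in I^{ab}_q\}$. At $t=0$ this is the completion of the ring in \cite{GK}.

Let $s^i_\mu\in\Lambda$ be the Schur polynomial in $x_{i1},\dots,x_{ir_i}$. Throughout, $\lambda$ denotes a tuple of partitions whose $i$th member fits in an $r_i\times k_i$ box, and $s_\lambda=s^1_{\lambda_1}\cdots s^\rho_{\lambda_\rho}$. The images of $s^i_\mu$ and $s_\lambda$ in $H$ are written $\sigma^i_\mu$ and $\sigma_\lambda$. The $\sigma_\lambda$ are a basis of $H$. We will see that the $s_\lambda$ are always a basis of $\cR$, and the rim-hook rule \eqref{eq:rule} computes their products.

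\begin{thm}\label{thm:A}
For any quiver flag variety $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] The class $-K_X$ is nef.
\item[(b)] There is an isomorphism of $R[[q]]$-algebras $\kappa:\cR\to QH_T(X)$ which is the classical map at $q=0$ and sends each $s^i_{(1)}$ to $c_1(W_i)$.
\end{enumerate}
This isomorphism is unique. If $s_i\ge s_i'$ for all $i$, then $\kappa(s^i_\mu)=\sigma^i_\mu$ whenever $\mu$ fits in the $r_i\times k_i$ box.
\end{thm}

In the last case $\kappa(s_\lambda)$ is the \emph{quantum} product of the $\sigma^i_{\lambda_i}$, while $\sigma_\lambda$ is their \emph{cup} product. The two are not distinguished in \cite{GK}, but they differ already for a toric Fano fourfold (Example \ref{eg:kronecker}). To read off Gromov--Witten invariants from the rule, one has to compare them.

For $p\in\NN^\rho$, with the convention $p_0=0$, put
\[u_i(p)=p_i-\sum_{t(a)=i}p_{s(a)},\qquad \chi(p)=\sum_ip_iu_i(p).\]
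Thus $\chi$ is the Tits form of the quiver $Q^\circ$ obtained by deleting the source. Call $p\neq0$ a \emph{distance vector} if $p_i\le r_i$ and $|u_i(p)|\le k_i$ for all $i$.

\begin{thm}\label{thm:B}
For any quiver flag variety $X$, the following are equivalent.
\begin{enumerate}
\item[(a)] The rim-hook rule gives the structure constants of $QH_T(X)$ in the basis $\sigma_\lambda$. That is, $s_\lambda\mapsto\sigma_\lambda$ is a ring isomorphism.
\item[(b)] The class $-K_X$ is nef, and $\chi(p)>0$ for every distance vector $p$.
\end{enumerate}
If $s_i\ge s'_i$ for all $i$, they are also equivalent to the non-equivariant form of \textup{(a)}.
\end{thm}

In particular, (a) holds for all Fano quiver flag varieties with a given $Q^\circ$ exactly when $Q^\circ$ is a disjoint union of Dynkin quivers of types $A$, $D$, $E$. Indeed, $\chi$ is positive definite for these. For any other quiver some nonzero $p\in\NN^\rho$ has $\chi(p)\le0$, and we may take $\br\ge p$ and add many arrows from the source.

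The last theorem supplies the missing change of basis, so that the rule computes all three-point invariants whenever $-K_X$ is nef. Let $\ell:H\to\Lambda$ be the $R$-linear lift $\sigma_\lambda\mapsto s_\lambda$, and let $\cI$ be the explicit hypergeometric operator \eqref{eq:I}. Write $[\ ]_+$ for the polynomial part in $z$. Let $Y_p\subset X\times X$ be the variety of pairs of representations with a common quotient of dimension $\br-p$. Its class acts on $H$ as a correspondence.

\begin{thm}\label{thm:C}
Suppose that $-K_X$ is nef.
\begin{enumerate}
\item[(a)] Define $\mathcal N\alpha=[\cI(\ell\alpha)-\alpha]_+$ on $H[z][[q]]$. Then
\[\sigma_\lambda=\kappa\Big(\ell\sum_{m\ge0}(-\mathcal N)^m\sigma_\lambda\Big|_{z=0}\Big).\]
The sum is finite if $X$ is Fano.
\item[(b)] If all $s_i>s_i'$, and $\chi\ge0$ on distance vectors, then
\[\sigma^1_{\lambda_1}*\cdots*\sigma^\rho_{\lambda_\rho}=\sigma_\lambda+\sum_{\chi(p)=0}q^p\,[Y_p]\sigma_\lambda.\]
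\item[(c)] If all $s_i>s_i'$, and $\chi>0$ on distance vectors, then
\[c_1(W_i)*\alpha=c_1(W_i)\cup\alpha+\sum_{\chi(p)=1}p_i\,q^p\,[Y_p]\alpha.\]
\end{enumerate}
The sums in \textup{(b)} and \textup{(c)} are over distance vectors.
\end{thm}

Part (b) covers the extended Dynkin quivers, where the corrections come from imaginary roots. For Dynkin quivers, the sum in (c) is over positive roots.

The necessity of the nef condition is proved here only for the equivariant ring, although Example \ref{eg:flip} shows that the non-equivariant presentation can fail too. We do not give a rule for the small quantum product outside the nef range.

Several special cases were known. For Grassmannians and flag varieties, the absence of corrections in Theorem \ref{thm:B} goes back to \cite{Bertram,FGP,CF}, and the Chevalley formula is that of Peterson and Fulton--Woodward \cite{FW}. Chen and Kalashnikov \cite{CK} recently proved the equivariant presentation for a family of Fano Schubert varieties, for which $Q^\circ$ has type $A$. For toric varieties, Kresch \cite{Kresch} found Giambelli formulas in a class of Fano examples, and Spielberg \cite{Spielberg} observed that Batyrev's presentation can fail outside the Fano range.

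Our starting point is the Abelian/non-Abelian correspondence for $I$-functions \cite{BCK,Webb,Kal}. The map $\kappa$ is a form of the quantum Kirwan map \cite{Woodward}. Its construction, and Theorem \ref{thm:C}(a), use the standard method of Birkhoff factorisation \cite{CG,Iritani}. The new work lies in deciding exactly when the corrections vanish. The use of common quotients for this is close to Buch's kernel and span \cite{Buch}. Dimension bounds on correspondences play a similar role for Nakajima varieties and symmetric quivers \cite{MO,COZZ}.

\medskip
\noindent\emph{Plan of the paper.}
In \S\ref{sec:geom} we recall the rule and study subrepresentations. In \S\ref{sec:mirror} we identify $\cR$, for every $X$, with big quantum cohomology at a certain point $\tau$. In \S\ref{sec:nef} we show that $\tau=0$ exactly when $-K_X$ is nef, and prove Theorem \ref{thm:A}. The other two theorems are proved in \S\ref{sec:tits}. The last section derives the mirror theorem that we use from results in the literature.

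\section{Quiver flag varieties and their subrepresentations}\label{sec:geom}
\subsection{The construction}
Let $P(i)$ be the projective representation spanned by the paths starting at $i$, and let $P=P(0)$. For $p\le\br$, let $X(\br-p)$ be the variety of quotients of $P$ of dimension $\br-p$, so that $X=X(\br)$. It is a tower of Grassmann bundles with quotients of rank $r_i-p_i$ and kernels of rank $k_i+u_i(p)$. It is therefore nonempty exactly when
\[p_i\le r_i\quad\text{and}\quad u_i(p)\ge-k_i\qquad\text{for all }i.\]
We call such $p\in\NN^\rho$ \emph{admissible}. Similarly, $X(\br+p)$ is nonempty exactly when $u_i(p)\le k_i$ for all $i$.

We linearise the $W_i$ so that $\bigoplus_{t(a)=i}W_{s(a)}\otimes\CC_{t_a}\to W_i$ is equivariant, and call its kernel $K_i$. The weight of a path is the sum of its $t_a$. Distinct paths from $0$ have distinct weights, so the fixed points are isolated. A fixed point is built one vertex at a time, starting from the trivial path. At vertex $i$ there are $s_i$ one-arrow extensions of the paths kept so far; we keep $r_i$ of them and discard the others. The $x_{ij}$ restrict to the weights of the kept paths. The tangent weights are the differences between a kept and a discarded path at the same vertex.

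The ring $H$ is free over $R$, and over the fraction field of $R$ it becomes a product of copies of that field. Hence \emph{$H$ has no nonzero $R$-linear derivation}.

\subsection{The rim-hook rule}
Put $\Alt(g)=\omega^{-1}\sum_{w\in W}\mathrm{sgn}(w)\,w(g)$. Since $f=\Alt(\omega f)/|W|$ for symmetric $f$, the ideal defining $\cR$ is $\Alt(I_q^{ab})$.

Let $\RH^n(s^i_\mu)$ be the result of replacing $\mu_1$ by $\mu_1-n$ in the bialternant formula for $s^i_\mu$. For $n>0$ this removes a rim-hook of length $n$ starting in the first row, with sign $(-1)^{\mathrm{height}+1}$, and gives zero if no partition results \cite{BCF}. For $n<0$ it lengthens the first row. Write $A_i=\sum A_{i,m}y^m$ and $B_i=\sum B_{i,m}y^m$. Applying $\Alt$ to a monomial multiple of \eqref{eq:rel} gives the rule of \cite{GK}: if $\mu_1>k_i$, then in $\cR$
\begin{equation}\label{eq:rule}
s^i_\mu=-\sum_{m<s_i}A_{i,m}\RH^{s_i-m}(s^i_\mu)+(-1)^{r_i-1}q_i\sum_{m\le s_i'}B_{i,m}\RH^{s_i-m}(s^i_\mu).
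\end{equation}
Modulo $q$, this lowers the degree in the variables of vertex $i$ and introduces only variables of earlier vertices. So the process of alternating \eqref{eq:rule} with the Littlewood--Richardson rule terminates modulo each power of $(q)$. Thus the $s_\lambda$ span $\cR$ over $R[[q]]$.

\subsection{Subrepresentations and curve classes}
Put
\[c(p)=\sum_ip_i(s_i-s_i'),\qquad v(p)=\sum_ip_i(k_i+u_i(p))=k\cdot p+\chi(p).\]
If $p$ is admissible and $i$ is the first vertex in its support, then
\begin{equation}\label{eq:v}
v(p)\ge p_i(k_i+p_i)\ge k_i+1\ge2.
\end{equation}
Let $F_p$ be the variety of pairs $U\subset M$, where $M\in X$ and $U$ is a subrepresentation of dimension $p$. Write $N=M/U$. The map $F_p\to X(\br-p)$ is a tower of Grassmann bundles of relative dimension $k\cdot p$. Indeed, at step $i$ one chooses $K_i$ inside the kernel of $\bigoplus M_{s(a)}\to N_i$, which has dimension $k_i+p_i$. Using $\sum_ir_iu_i(p)=c(p)-k\cdot p$, we find for admissible $p$ that
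\begin{equation}\label{eq:dimF}
\dim F_p=\dim X+c(p)-v(p).
\end{equation}

The fibre over $N$ can also be described as the variety of quotients $U$ of $P_N=\ker(P\to N)$ of dimension $p$. Subrepresentations of projectives are projective, so a dimension count gives $P_N\cong\bigoplus P(i)^{k_i+u_i(p)}$. This has the direct summand
\begin{equation}\label{eq:cover}
P'=\bigoplus_iP(i)^{b_i},\qquad b_i=\max(u_i(p),0).
\end{equation}
A general representation $U$ of dimension $p$ is a quotient of $P'$, because each map $\bigoplus U_{s(a)}\to U_i$ has maximal rank.

Let $e_i$ be the standard basis of $\NN^\rho$. Define $\epsilon_i\in\NN^\rho$ by $(\epsilon_i)_j=0$ for $j<i$, $(\epsilon_i)_i=1$, and
\[(\epsilon_i)_j=\max\Big(0,\sum_{t(a)=j}(\epsilon_i)_{s(a)}-k_j\Big)\qquad(j>i).\]
By induction $\epsilon_i\le\br$. We have $u_i(\epsilon_i)=1$. For $j\ne i$ we have $-k_j\le u_j(\epsilon_i)\le0$, with equality on the left if $(\epsilon_i)_j>0$. So $\epsilon_i$ is a distance vector, and
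\begin{equation}\label{eq:eps}
v(\epsilon_i)=k_i+1,\qquad \chi(\epsilon_i)>0\iff\epsilon_i=e_i.
\end{equation}

\begin{lem}\label{lem:mori}
If $p$ is admissible and $i$ is the first vertex in its support, then $p-\epsilon_i$ is admissible. The monoid of effective curve classes is freely generated by the $\epsilon_i$, and contains all admissible vectors. In particular, $-K_X$ is nef if and only if $c(\epsilon_i)\ge0$ for all $i$.
\end{lem}
\begin{proof}
Let $\phi_j(y)=\max(0,y-k_j)$, which is superadditive on $y\ge0$. Admissibility says that $\phi_j(\sum_{t(a)=j}p_{s(a)})\le p_j\le r_j$. For $\epsilon_i$ the first inequality is an equality when $j>i$. The first claim follows by induction on $j$. Hence every admissible vector is a sum of $\epsilon_i$'s.

An effective class is a sum of classes of $T$-invariant curves, and these are rational. On $\PP^1$, the summands of degree at least $m\geq1$ of the globally generated bundles $W_i$ form a subrepresentation, say of dimension $p^m$. The class of the curve is $\sum_mp^m$, a sum of admissible vectors.

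Conversely, take $p=\epsilon_i$. Then $P'=P(i)$, and $P(i)^2$ is a summand of $P_N$. The family of quotients $P_N\to P(i)\otimes\mathcal O(1)\to U\otimes\mathcal O(1)$ over $\PP^1$ gives a curve of class $\epsilon_i$.
\end{proof}

\begin{eg}
Take three arrows $0\to1$, two arrows $1\to2$, and $(r_1,r_2)=(2,3)$. Then $\epsilon_1=(1,1)$, $c(\epsilon_1)=1$ and $c(\epsilon_2)=4$. So $X$ is Fano, although $s_1=3<6=s_1'$. Thus Theorem \ref{thm:A} also covers Fano varieties outside the range $s_i>s_i'$.
\end{eg}

\subsection{Common quotients}
Let $K_i(y)\in H[y]$ be the monic polynomial whose roots are the Chern roots of $K_i$, and put
\[\Delta(x)=\prod_{i,j}K_i(x_{ij})\in H\otimes_R\Lambda.\]

\begin{lem}\label{lem:diag}
The class of $F_p$ in $X\times X(\br-p)$ is $\prod_ie(\Hom(K_i,N_i))$. Moreover $\ell(\alpha)=\int_X\alpha\,\Delta(x)$, where we integrate over the first factor.
\end{lem}
\begin{proof}
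Suppose that the quotient map $M\to N$ exists at the vertices before $i$. It extends to $i$ exactly when the surjection $\bigoplus M_{s(a)}\to N_i$ kills $K_i$. This is the transverse vanishing of a section of $\Hom(K_i,N_i)$ on the $i$th Grassmann bundle, which proves the first claim.

For $p=0$ it shows that $\Delta$ maps to the class of the diagonal. So $\int_X\alpha\Delta$ is a lift of $\alpha$. It has degree at most $k_i$ in each $x_{ij}$, and therefore lies in the span of the $s_\lambda$.
\end{proof}

For admissible $p$, the variety $Y_p$ is the image of the irreducible variety $Z_p=F_p\times_{X(\br-p)}F_p$. By \eqref{eq:dimF},
\begin{equation}\label{eq:dimZ}
\dim Z_p=\dim X+c(p)-\chi(p).
\end{equation}

\begin{lem}\label{lem:dist}
If $p\neq0$ is admissible, then $Y_p\subset Y_{p'}$ for some distance vector $p'\le p$. If $p$ is a distance vector, then $Z_p\to Y_p$ is birational.
\end{lem}
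\begin{proof}
The largest common quotient of $P/K$ and $P/K'$ is $P/(K+K')$. If it has dimension $\br-p'$, then $P/(K\cap K')$ has dimension $\br+p'$. So $p'$ is zero or a distance vector. Now $Y_p$ is irreducible, and it is not contained in the diagonal because $k\cdot p>0$. The first claim follows.

If $p$ is a distance vector, then $k_i+u_i(p)\ge2b_i$. So $P_N$ surjects onto $U\oplus U$ for a general $U$ of dimension $p$. The two projections give a pair in $Y_p$ whose largest common quotient is $N$. The pairs with $p'=p$ thus form a nonempty open subset of $Y_p$, over which $Z_p\to Y_p$ is bijective.
\end{proof}

\section{The Abelian/non-Abelian correspondence with insertions}\label{sec:mirror}
\subsection{Gromov--Witten invariants}
Rational functions of $z$ are expanded at $z=\infty$. We write $[z^j]$ for the coefficient of $z^j$, and $O(z^j)$ for a series with no higher powers. Let $*_\tau$ be the big quantum product at $\tau$, and let
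\[\bS_\tau\alpha=\alpha+\sum_{(d,n)\ne(0,0)}\frac{q^d}{n!}\,\mathrm{ev}_{1*}\Big(\frac{\mathrm{ev}_2^*\alpha\prod_{m=3}^{n+2}\mathrm{ev}_m^*\tau}{z-\psi_1}\cap[\overline M_{0,n+2}(X,d)]^{\mathrm{vir}}\Big).\]
We use the following standard facts (see \cite{CG,Iritani}). First, $\bS_\tau=\mathrm{id}+O(z^{-1})$, $\bS_\tau\equiv e^{\tau/z}$ modulo $q$, and $\bS_01=1+O(z^{-2})$. Second,
\begin{equation}\label{eq:qde}
z\partial_\beta\bS_\tau\alpha=\bS_\tau(\beta*_\tau\alpha),\qquad z\partial_{c_1(W_i)}\bS_\tau=(c_1(W_i)+zq_i\partial_{q_i})\bS_\tau,
\end{equation}
where $\partial_\beta$ differentiates $\tau$ in the direction $\beta$.

Consider a series in $q$ and some further formal parameters. We say that it \emph{lies on the cone} if it equals $\bS_\tau\eta$, where $\tau\equiv0$ and $\eta\equiv1$ modulo all the parameters, and $\eta$ is polynomial in $z$ at each order. Up to the usual factor of $z$ and change of its sign, this is membership of Givental's cone. At each order the new terms of $\tau$ and $\eta$ enter as $\tau/z+\eta$. So they are uniquely determined, recursively, by the terms $z^j$ with $j\ge-1$ of the series.

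\subsection{The statement}
Let $D$ run over the linear forms $x_{t(a)j}-x_{s(a)l}-t_a$. For a tuple $\bd=(d_{ij})$ of non-negative integers, put $d_i=\sum_jd_{ij}$ and $D\cdot\bd=d_{t(a)j}-d_{s(a)l}$, with $d_{01}=0$. For $f\in\Lambda[z]$ define
\begin{equation}\label{eq:I}
\begin{gathered}
\cI(f)=\frac1\omega\sum_{\bd}q^d\,(\omega f)(x+z\bd)\,J_\bd,\\
J_\bd=(-1)^{\sum(r_i-1)d_i}\prod_D\frac{\prod_{m\le0}(D+mz)}{\prod_{m\le D\cdot\bd}(D+mz)}.
\end{gathered}
\end{equation}
The coefficients lie in $\Lambda$, and we map them to $H$. The series $\cI(1)$ is the small $I$-function.

\begin{thm}\label{thm:mirror}
Let $\Phi$ be a linear combination of elements of $\Lambda$, with formal parameters as coefficients. Then $\cI(e^{\Phi/z})$ lies on the cone of $X$.
\end{thm}

We postpone the proof to \S\ref{sec:proof}. From now on $\tau$ and $\eta$ are defined by $\cI(1)=\bS_\tau\eta$.

\begin{prop}\label{prop:kappa}
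For every $X$, the $s_\lambda$ are a basis of $\cR$. There is an algebra isomorphism $\kappa:\cR\to(H[[q]],*_\tau)$, classical at $q=0$, such that
\begin{equation}\label{eq:div}
\kappa(s^i_{(1)})=c_1(W_i)+q_i\partial_{q_i}\tau.
\end{equation}
For $f\in\Lambda[z]$, the series $\bS_\tau^{-1}\cI(f)$ lies in $H[z][[q]]$, and its value at $z=0$ is $\kappa(f|_{z=0})*_\tau\eta|_{z=0}$.
\end{prop}
\begin{proof}
Write $\cI(e^{\Phi/z})=\bS_{\tau(\Phi)}\eta(\Phi)$. For $f\in\Lambda$, let $\partial_f$ differentiate in the coefficient of $f$ in $\Phi$. By \eqref{eq:qde},
\[\cI(fe^{\Phi/z})=\bS_{\tau(\Phi)}\big(\partial_f\tau*_{\tau(\Phi)}\eta(\Phi)+z\partial_f\eta\big).\]
Put $\kappa(f)=\partial_f\tau|_{\Phi=0}$. This gives the last assertion. Applying $z\partial_g$, setting $\Phi=z=0$ after removing $\bS$, and cancelling the unit $\eta|_{z=0}$ gives $\kappa(fg)=\kappa(f)*_\tau\kappa(g)$. Equation \eqref{eq:div} follows from \eqref{eq:qde} and the identity $\cI(s^i_{(1)})=(c_1(W_i)+zq_i\partial_{q_i})\cI(1)$.

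We check the relations. Put $A=A_i(x_{ij})$ and $B=B_i(x_{ij})$, viewed as functions of all the variables $x$, and let $\mathbf e$ be the unit vector at $ij$. From the definitions,
\begin{gather*}
\cI(\Alt g)=\Alt\sum_\bd q^dg(x+z\bd)J_\bd,\\
A(x+z\bd+z\mathbf e)\,J_{\bd+\mathbf e}=(-1)^{r_i-1}B(x+z\bd)\,J_\bd.
\end{gather*}
If $d_{ij}=0$, then $A(x+z\bd)J_\bd$ is divisible by $A$. Such terms contribute zero in $H$: up to sign, $\Alt$ is push-forward from the bundle of complete flags in the $W_i$, where $A=0$. Hence
\[\cI(\Alt(gA))=(-1)^{r_i-1}q_i\,\cI\big(\Alt(g(x+z\mathbf e)B)\big).\]
Applying $\bS_\tau^{-1}$ and setting $z=0$ shows that $\kappa$ factors through $\cR$. Finally, the $s_\lambda$ span $\cR$, and their images are a basis of $H[[q]]$ because they are one modulo $q$.
\end{proof}

\subsection{The terms of the $I$-function}
A $W$-orbit of tuples $\bd\neq0$ is the same as a chain $\bp=(p^1\ge p^2\ge\cdots)$ of nonzero vectors, where $p^m_i=\#\{j:d_{ij}\ge m\}$. Its degree is $d=\sum p^m$. Let $q^d\cI_\bp(f)$ be the contribution of this orbit to \eqref{eq:I}. Let $\pi:F_\bp\to X$ be the variety of chains of subrepresentations $M\supset U^1\supset U^2\supset\cdots$ of these dimensions. It is empty unless every $p^m$ is admissible.

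Inside the corresponding bundle of partial flags over $X$, the variety $F_\bp$ is the zero locus of a section of a bundle whose Chern roots are the $D$ with $D\cdot\bd<0$. The section is transverse, since it comes from a linear projection of the space of representations. Its Euler class is the product of the factors with $m=0$ in $J_\bd$. Push-forward from the flag bundle divides by $\prod_{d_{ij}>d_{il}}(x_{il}-x_{ij})$ and sums over the orbit. Therefore
\begin{equation}\label{eq:push}
\cI_\bp(f)=\pi_*\big(f(x+z\bd)\,\Theta_\bp\big)
\end{equation}
for a class $\Theta_\bp\in H_T^*(F_\bp)((z^{-1}))$ independent of $f$. In particular only effective degrees occur in $\cI$, and we ignore chains with $F_\bp$ empty.

For the constant chain $(p,\dots,p)$ of length $n$, we have $F_\bp=F_p$ and
\begin{equation}\label{eq:theta}
\Theta_\bp=\frac{\prod_{m=1}^{n-1}e_{-mz}(V^-)}{\prod_{m=1}^ne_{mz}(V^+)}.
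\end{equation}
Here $e_z$ is the multiplicative class taking a Chern root $w$ to $w+z$. Suppressing the twists by $t_a$,
\[V^+=\sum_a\Hom(N_{s(a)},U_{t(a)})-\sum_i\Hom(N_i,U_i),\]
and $V^-=\pi^*TX-TF_p$ is given by the same formula with $N$ and $U$ exchanged. The ranks are $v(p)$ and $v(p)-c(p)$. To check the sign in \eqref{eq:theta}, note that a Chern root $\alpha$ of $\Hom(N_i,U_i)$ contributes $(-1)^n(\alpha+nz)/\alpha$ to the push-forward, and that $p_i(r_i-p_i)\equiv p_i(r_i-1)$ modulo $2$.

Since $J_\bd$ is homogeneous of degree $-c(d)$,
\begin{equation}\label{eq:dim}
[z^j]\,\Theta_\bp\cap[F_\bp]\quad\text{has dimension}\quad\dim X+c(d)+j.
\end{equation}
An equivariant homology class vanishes if its dimension exceeds that of an invariant variety supporting it. As $\pi$ factors through $F_{p^1}$, equation \eqref{eq:dimF} gives
\begin{equation}\label{eq:one}
\cI_\bp(1)=O\big(z^{-v(p^1)-c(d-p^1)}\big).
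\end{equation}

\section{The nef condition}\label{sec:nef}
\begin{prop}\label{prop:tau}
If $-K_X$ is nef, then $\tau=0$ and $\eta=1$. Otherwise $\tau\ne0$.
\end{prop}

Before proving this, we deduce Theorem \ref{thm:A}. By Proposition \ref{prop:kappa}, in the nef case
\begin{equation}\label{eq:kappa}
\kappa(f|_{z=0})=[z^0]\,\bS_0^{-1}\cI(f).
\end{equation}
In particular, $\kappa(f|_{z=0})=\alpha$ whenever $\cI(f)=\alpha+O(z^{-1})$ with $\alpha\in H[[q]]$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The two propositions show that (a) implies (b). Conversely, let $\kappa'$ be as in (b), and suppose that $\tau\equiv0$ modulo $(q)^n$, where $n\geq1$. Primary invariants of degree zero with at least four insertions vanish, so $*_\tau\equiv*$ modulo $(q)^{n+1}$. Thus $\kappa'\kappa^{-1}$ is an automorphism of $QH_T(X)/(q)^{n+1}$ which is the identity modulo $q$. A lowest order coefficient of $\kappa'\kappa^{-1}-\mathrm{id}$ would be a derivation of $H$. Hence $\kappa'\equiv\kappa$ modulo $(q)^{n+1}$, and then \eqref{eq:div} gives $\tau\equiv0$ modulo $(q)^{n+1}$. By induction $\tau=0$ and $\kappa'=\kappa$. This proves (a) and uniqueness.

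Now suppose that all $s_j\ge s_j'$, and let $\mu$ fit in the $r_i\times k_i$ box. We must show that $\cI_\bp(s^i_\mu)=O(z^{-1})$. If $p^1_i=0$, then $\cI_\bp(s^i_\mu)=\sigma^i_\mu\,\cI_\bp(1)$ and \eqref{eq:one} applies.

Otherwise, let $U$ be the part of $U^1$ at the vertices $j\ge i$. It is a subrepresentation, say of dimension $p$, and $\pi$ factors through $F_p$. Expand
\[s^i_\mu(x+z\bd)=\sum_\nu s_{\mu/\nu}(N_i)\;s_\nu(x_{ij}+zd_{ij}:d_{ij}>0).\]
The first factor is pulled back from $F_p$, and $|\nu|\le p_ik_i$. Since $c(d)\ge c(p)$, the coefficients of non-negative powers of $z$ in $s_\nu\Theta_\bp$ have dimension at least $\dim X+c(p)-p_ik_i$. This exceeds $\dim F_p$, by \eqref{eq:v} and \eqref{eq:dimF}, so they push forward to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tau}]
If $-K_X$ is nef, then $c(d-p^1)\ge0$ by Lemma \ref{lem:mori}. So $\cI(1)=1+O(z^{-2})$ by \eqref{eq:v} and \eqref{eq:one}, which gives $\tau=0$ and $\eta=1$.

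Otherwise choose $i$ such that $\epsilon=\epsilon_i$ has $\delta=-c(\epsilon)>0$, and write $k=k_i$. Let $n\ge2$ be the least integer with $\delta(n-1)\ge k$. By Lemma \ref{lem:mori} we may discard all degrees which are not multiples of $\epsilon$, and a chain of degree $m\epsilon$ has $p^1=m_1\epsilon$ for some $m_1\ge1$. For such a chain, $\cI_\bp(1)=O(z^{\delta(m-m_1)-k-1})$. When $m\le n$ this is $O(z^{-2})$, except for the constant chain $\bp=(\epsilon,\dots,\epsilon)$ of length $n$. The coefficient of $q^{n\epsilon}$ in $\tau$ is therefore
\[\tau_n=\pi_*[z^{-1}]\Theta_\bp.\]
We show that $\tau_n\neq0$. We will use the identity
\begin{equation}\label{eq:h}
[y^{-1}]\frac{y^m}{(y-\nu_1)\cdots(y-\nu_b)}=h_{m-b+1}(\nu),
\end{equation}
where $h_j$ is the complete symmetric polynomial. For real $\nu_l\ge0$ this is non-negative, and it equals $1$ when $m=b-1$.

Give the $t_a$ generic real values as follows. First choose those with $t(a)\le i$. Then take $t_a$ very large if $s(a)<i<t(a)$, and very close to zero if $s(a)\ge i$. Let $M$ be the fixed point which keeps the heaviest paths at each vertex. All its tangent weights are positive. A path to a vertex $j>i$ either avoids $i$ and is very heavy, or has almost the same weight as its initial segment ending at $i$. Let $\gamma$ be the lightest path kept at $i$. At each later vertex the extensions of $\gamma$ are the first to be discarded. So $\gamma$ and its kept extensions span a subrepresentation $U\subset M$ of dimension $\epsilon$.

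\smallskip
\emph{Case 1: $\epsilon\ne e_i$.} Some $j$ has $u_j(\epsilon)=-k_j$, so $2\epsilon$ is not admissible. By Lemma \ref{lem:mori}, there is then no admissible $p\le2\epsilon$ with $p_i=2$. The same lemma shows that a subrepresentation of dimension $\epsilon$ is generated at the vertex $i$. It follows that a point of $X$ has at most one such subrepresentation, since the sum of two would give such a $p$. It also follows that $\Hom_Q(U,N)=0$ at every point of $F_\epsilon$, since the preimage of the image of a nonzero map would give such a $p$. This space is the kernel of $d\pi$. So $\pi$ is an embedding with normal bundle $V^-$.

At $M$, the weights of $V^-$ are thus positive. The weights of $V^+$ are $0$ and the $k$ differences between $\gamma$ and the paths discarded at $i$, so they are non-negative. Put $y=-z$ in \eqref{eq:theta}. The numerator has positive coefficients and degree $(n-1)(k+1+\delta)\ge n(k+1)-1$. The denominator has $n(k+1)$ roots, all non-negative. By \eqref{eq:h}, $\tau_n|_M=e(V^-)\,[z^{-1}]\Theta_\bp\ne0$.

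\smallskip
\emph{Case 2: $\epsilon=e_i$ and $n=2$.} Here $\delta\ge k$. Restrict to $M$, and write $x_j=x_{ij}$ and $C(y)=\prod_j(y-x_j)$, so that $A_i=CK_i$. Substituting $y=x_j+z$ in the term of \eqref{eq:I} with $d_{ij}=2$ gives
\[2\tau_2|_M=\sum_j\frac{B_i(x_j)}{C'(x_j)}\,[y^{-1}]\frac{B_i(y)}{(y-x_j)\,C(y)\,K_i(y)\,K_i(2y-x_j)}.\]
Call a path kept at $i$ a \emph{leaf} if no proper extension of it is kept. Since $\gamma$ is a leaf, there are $b\ge1$ leaves. They are lighter than the other paths kept at $i$, because the heaviest extensions are kept. The weight of each non-leaf is a root of $B_i$. Cancel these roots to write $B_i/C=g/C_0$, where the roots of $C_0$ are the weights of the leaves. The displayed formula remains true with $g,C_0$ in place of $B_i,C$, the sum now being over leaves.

Each root of $B_i$ is very large or close to the weight of a non-leaf. So all roots of $g$ exceed all roots of $C_0K_i$. Reflect the real line in a suitable point, which changes the formula only by a sign. We may then assume that $g$ has positive coefficients and that $C_0K_i$ has positive roots. We have $\deg g=\delta+k+b\ge 2k+b$, while the denominator has degree $2k+b+1$ in $y$. By \eqref{eq:h}, the coefficient of $y^{-1}$ equals $\phi(x_j)$, where $\phi$ is a polynomial independent of $j$, with non-negative coefficients and $\phi(0)>0$. Using \eqref{eq:h} again,
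\[\pm2\tau_2|_M=\sum_j\frac{g(x_j)\phi(x_j)}{C_0'(x_j)}=[y^{-1}]\frac{g(y)\phi(y)}{C_0(y)}>0.\]

\smallskip
\emph{Case 3: $\epsilon=e_i$ and $n\ge3$.} Set $t=0$. Since $\delta(n-2)<k$, the number $b=\delta(n-1)-k$ satisfies $0\le b<\delta<k$. The map $F_\epsilon\to X(\br-e_i)$ is a $\PP^k$-bundle. On a fibre, with hyperplane class $h=c_1(U_i)$,
\[\Theta_\bp=\pm(h+nz)^{-k-1}\prod_{m=1}^{n-1}(h+mz)^\delta.\]
Put $y=h+nz$, so that $h+mz=((n-m)h+my)/n$. Then $[z^{-1}]\Theta_\bp$ is seen to be a nonzero multiple of $h^b$.

The class $\xi=\sum_{j\ne i}c_1(W_j)$ on $F_\epsilon$ is pulled back from an ample class by way of the map $X(\br-e_i)\to\prod_{j\ne i}\Gr(P_j,r_j)$. This map is generically injective. Indeed $s_i'>r_i$, so for general $N$ the map $N_i\to\bigoplus_{s(a)=i}N_{t(a)}$ is injective, and the quotient $N_i$ is determined by the others. Hence
\[\int_X\tau_n\,\xi^{\dim X(\br-e_i)}\,c_1(W_i)^{k-b}\ne0.\qedhere\]
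\end{proof}

\begin{eg}\label{eg:flip}
Take two arrows $0\to1$, three arrows $1\to2$, one arrow $0\to2$, and ranks one. Set $t=q_2=0$, $x=c_1(W_1)$ and $\xi=c_1(W_2)-x$. The only curve of class $e_1$ has normal bundle $\mathcal O(-1)^3$ and cohomology class $\xi^3$. Its multiple covers have negative virtual dimension. So $x*x=q_1\xi^3$ and $\xi*\xi*\xi=\xi^3-q_1[\mathrm{pt}]$. The relation $x*x=q_1\,\xi*\xi*\xi$ therefore fails, even non-equivariantly.
\end{eg}

\section{Gromov--Witten invariants and the Tits form}\label{sec:tits}
Theorems \ref{thm:B} and \ref{thm:C} rest on the following estimate, and on the lemma after it, which shows that the estimate detects actual corrections.

\begin{prop}\label{prop:key}
For every chain $\bp$ of degree $d$ there is a distance vector $p'\le p^1$ such that
\[\cI_\bp\circ\ell=O\big(z^{-\chi(p')-c(d-p')}\big).\]
If $p$ is a distance vector, then $\cI_{(p)}\circ\ell=z^{-\chi(p)}\big([Y_p]+O(z^{-1})\big)$.
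\end{prop}
\begin{proof}
By Lemma \ref{lem:diag} and \eqref{eq:push}, the operator $\cI_\bp\circ\ell$ is the correspondence
\[(\mathrm{id}\times\pi)_*\big(\Delta(x+z\bd)\,\Theta_\bp\big).\]
Since $\Delta$ has degree $\dim X$, the coefficient of $z^j$ has dimension $\dim X+c(d)+j$ by \eqref{eq:dim}. By Lemma \ref{lem:diag}, the factors of $\Delta(x+z\bd)$ with $d_{ij}=0$ multiply to the pull-back of $[F_{p^1}]$ under $X\times F_\bp\to X\times X(\br-p^1)$. So the correspondence is supported on $Y_{p^1}$. Lemma \ref{lem:dist} and \eqref{eq:dimZ} now give the bound.

For $\bp=(p)$, this pull-back is $[Z_p]$. The remaining factors of $\Delta$ have leading term $z^{k\cdot p}$, and $\Theta_\bp$ has leading term $z^{-v(p)}$. Finally, $[Z_p]$ pushes forward to $[Y_p]$ by Lemma \ref{lem:dist}.
\end{proof}

\begin{lem}\label{lem:nonzero}
If $p$ is a distance vector with $\chi(p)\le0$, then $[z^0]\,\cI_{(p)}(s_\lambda)$ is nonzero at $t=0$ for some $\lambda$.
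\end{lem}
\begin{proof}
Take $b_i$ and $P'$ as in \eqref{eq:cover}. Then $b_i\le\min(k_i,k_i+u_i(p))$, and $b\cdot p\le v(p)\le k\cdot p$. Choose $\lambda$ as follows. The last $r_i-p_i$ rows of $\lambda_i$ have length $b_i$. The first $p_i$ rows have lengths between $b_i$ and $k_i$, and these lengths add up, over all $i$, to $v(p)$. By the branching rule, the leading term of $s_\lambda(x+z\bd)$ is a positive multiple of $z^{v(p)}g$, where $g=\prod_ic_{\mathrm{top}}(N_i)^{b_i}$. So it suffices to show that $\pi_*g\ne0$.

Consider the triples $(U,M,w)$, where $(U\subset M)\in F_p$ and $w\in\Hom_Q(P',P)$, such that $P'\to M$ lands in $U$. They form a vector bundle $\mathcal Z$ over $F_p$, so $\mathcal Z$ is irreducible. For general $w$ the fibre $\mathcal Z_w\subset F_p$ represents $g$. It is nonempty, because $g$ is pulled back from an element of the Schur basis of $X(\br-p)$.

The open subset of $\mathcal Z$ on which $P'\to U$ is surjective is nonempty: choose $U$ to be a quotient of the summand $P'$ of $P_N$. It is therefore dense in the general fibre $\mathcal Z_w$. On this subset $U$ is determined by $M$ and $w$. So $\pi$ is generically injective on $\mathcal Z_w$, and $\pi_*g$ is the class of a nonzero effective cycle.
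\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Assume (b). By \eqref{eq:eps} we have $\epsilon_i=e_i$ for all $i$, so $s_i\ge s_i'$. Proposition \ref{prop:key} gives $\cI(s_\lambda)=\sigma_\lambda+O(z^{-1})$. Hence $\kappa(s_\lambda)=\sigma_\lambda$, which is (a).

Assume (a). By Theorem \ref{thm:A}, $-K_X$ is nef and $\kappa(s_\lambda)=\sigma_\lambda$ for all $\lambda$. Suppose that some distance vector has $\chi\le0$. We choose one, $p$, as follows.
\begin{itemize}
\item If $\epsilon_i\ne e_i$ for some $i$, take $p=\epsilon_i$. It is not a sum of two nonzero effective classes.
\item Otherwise all $s_i\ge s_i'$, and we take $p$ minimal in the componentwise order. A chain $\bp\neq(p)$ of degree at most $p$ has $p^1\le p$ and $p^1\ne p$. So $\cI_\bp\circ\ell=O(z^{-1})$ by Proposition \ref{prop:key}.
\end{itemize}
In both cases \eqref{eq:kappa} shows that the coefficient of $q^p$ in $\kappa(s_\lambda)$ is $[z^0]\,\cI_{(p)}(s_\lambda)$. This contradicts Lemma \ref{lem:nonzero}.

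Finally, suppose that all $s_i\ge s_i'$ and that (a) holds at $t=0$. The isomorphism in (a) agrees with $\kappa|_{t=0}$ on the generators $s^i_{(1^m)}$, by Theorem \ref{thm:A}. So the two are equal, and the same argument gives (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The operator $\mathcal N$ raises the order in $q$, so $G=\sum(-\mathcal N)^m\sigma_\lambda$ converges. We have $[\cI(\ell G)]_+=G+\mathcal NG=\sigma_\lambda$, and (a) follows from \eqref{eq:kappa}. If $X$ is Fano the sum is finite, because $\mathcal N$ preserves the grading in which $\deg q^d=c(d)>0$ for nonzero effective $d$.

Suppose that all $s_i>s_i'$. In Proposition \ref{prop:key} we then have $c(d-p')\ge1$, unless $\bp=(p')$. If $\chi\ge0$ on distance vectors, it follows that
\[\cI\circ\ell=\mathrm{id}+\sum_{\chi(p)=0}q^p[Y_p]+O(z^{-1}).\]
Together with \eqref{eq:kappa} and Theorem \ref{thm:A}, this gives (b). If $\chi>0$ on distance vectors, then
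\[\cI\circ\ell=\mathrm{id}+z^{-1}\sum_{\chi(p)=1}q^p[Y_p]+O(z^{-2}).\]
This operator equals $\bS_0$, because $\bS_0^{-1}\circ\cI\circ\ell$ is polynomial in $z$. The coefficient of $z^{-1}$ in $\bS_0$ is the operator of two-point invariants, and the divisor equation gives (c).
\end{proof}

\begin{eg}\label{eg:kronecker}
Take three arrows $0\to1$, two arrows $1\to2$, one arrow $0\to2$, and ranks one. Then $X=\PP(\mathcal O\oplus\mathcal O(1)^2)$ over $\PP^2$, and $(s_i-s_i')=(1,3)$. The only distance vector with $\chi\le0$ is $p=(1,1)$, for which $\chi(p)=0$ and $Y_p=X\times X$. So
\[\sigma^1_{(2)}*\sigma^2_{(2)}=\sigma^1_{(2)}\cup\sigma^2_{(2)}+q_1q_2.\]
Neither partition is too wide, so the uncorrected rule misses the term $q_1q_2$.
\end{eg}

\begin{eg}
The corrections cannot always be removed by choosing another lift independent of $q$. Take four arrows $0\to1$, three arrows $1\to2$, two arrows $2\to3$, one arrow $0\to3$, and ranks one. Then all $s_i>s_i'$. Set $t=0$, and write $h_1=x_{11}$, $h_2=x_{21}-x_{11}$, $y=x_{31}$ and $\xi=y-h_1-h_2$. The classical relations are $h_1^4=h_2^3=y\xi^2=0$.

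Suppose that $f\in\QQ[h_1,h_2,y]$ has degree five and that $\kappa(f)$ is independent of $q$. Write $f|_{y=0}=\sum a_mh_1^mh_2^{5-m}$. By \eqref{eq:kappa}, the coefficients of $q^{\epsilon_1}$ and $q^{\epsilon_2}$ in $\kappa(f)$ are
\[\xi^2(a_5h_1+a_4h_2)\quad\text{and}\quad\xi^2(a_2h_1^2+a_1h_1h_2+a_0h_2^2).\]
Once these vanish, the coefficient of $q^{\epsilon_1+\epsilon_2}$ is $a_3\xi^2$. So $y$ divides $f$, and no such $f$ represents $h_1^3h_2^2$.
\end{eg}

\section{Proof of the mirror theorem}\label{sec:proof}
Theorem \ref{thm:mirror} concerns the big $I$-function of Ciocan-Fontanine and Kim. Their theorem assumes that one-dimensional torus orbits are isolated, which can fail for $X$. Following Kalashnikov, we use the embedding
\[\iota:X\hookrightarrow Y=\prod_i\Gr(P_i,r_i).\]
Its image is the zero locus of a regular section of the globally generated bundle
\[E=\bigoplus_{s(a)\ne0}\Hom(S_{s(a)}\otimes\CC_{t_a},W_{t(a)}),\qquad S_i=\ker(P_i\to W_i)\]
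\cite[Proposition 3.1]{Kal}. Note that $Y$ is itself a quiver flag variety, with one arrow $0\to i$ for each path. We use three known results.

\begin{enumerate}
\item[(I)] If a torus acts on a smooth quotient $V/\!\!/G$ with isolated fixed points and isolated one-dimensional orbits, then the big $I$-function lies on the cone \cite[Theorem 3.3]{CFK}. This applies to $Y$ with its full torus. By the calculation of the fixed loci of quasimap spaces \cite{BCK,Webb} (see also \cite[\S5]{CFK}), the big $I$-function of $Y$ is $\cI_Y(e^{\Phi/z})$. We specialise the torus to $T$.

\item[(II)] Quantum Riemann--Roch \cite{CG}, in the form of \cite[\S4]{CCIT}. Let $1/\hbar$ be a formal parameter, and write $\log(1+w/\hbar)=\sum g_jw^j/j!$, with $g_{-1}=0$. With $\mathsf B_m$ the Bernoulli numbers, put
\[G(w)=\sum_{l,m\ge0}g_{l+m-1}\frac{\mathsf B_m}{m!}\frac{w^l}{l!}(-z)^{m-1},\]
so that $G(w-z)-G(w)=\log(1+w/\hbar)$. Let $\Gamma=\exp\sum_wG(w)$, where $w$ runs over the Chern roots of $E$. Then multiplication by $\Gamma$ takes the cone of $Y$ to the cone of the theory twisted by $E$ and the class $\prod(1+w/\hbar)$.

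\item[(III)] Functoriality of virtual classes \cite{KKP,Coates}. The operator $\bS^\hbar_\tau$ of the theory twisted by $E$ and $\prod(\hbar+w)$ is polynomial in $\hbar$ at each order, and $\iota^*\circ\bS^\hbar_\tau|_{\hbar=0}=\bS_{\iota^*\tau}\circ\iota^*$.
\end{enumerate}
The $T$-equivariant forms of (II) and (III) follow by applying them to fibre classes on finite-dimensional approximations of the Borel construction.

\begin{proof}[Proof of Theorem \ref{thm:mirror}]
The argument adapts that of \cite[\S4]{CCIT}. Differentiating (I) as in Proposition \ref{prop:kappa} shows that $\bS_{\tau(\Phi)}^{-1}\cI_Y(fe^{\Phi/z})$ is polynomial in $z$ at each order, for every $f\in\Lambda[z]$. So (I) remains true when $\Phi$ depends polynomially on $z$.

Writing $S_i=P_i-W_i$ in $K$-theory lifts $\Gamma$ to a symmetric function $\Gamma(x)$, with $z\log\Gamma\in\hbar^{-1}\Lambda[z][[\hbar^{-1}]]$. By (I) and (II), the series $\Gamma\cdot\cI_Y(\Gamma^{-1}e^{\Phi/z})$ lies on the twisted cone. Its term indexed by $\bd$ is that of $\cI_Y(e^{\Phi/z})$ multiplied by $\Gamma(x)/\Gamma(x+z\bd)$. Rescale $q^d$ by $\hbar^{c_1(E)\cdot d}$, which changes the twisting class to $\prod(\hbar+w)$. By the difference equation for $G$, the multiplier becomes
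\[\prod_{i,j}\prod_\gamma\prod_{m=1}^{d_{ij}}(\hbar+x_{ij}-t_\gamma+mz)\;\cdot\prod_{D}\frac{\prod_{m\le0}(\hbar+D+mz)}{\prod_{m\le D\cdot\bd}(\hbar+D+mz)}.\]
Here $\gamma$ runs over paths from $0$ to $i$ of length at least two, $t_\gamma$ is the weight of $\gamma$, and $D$ runs over the forms with $s(a)\ne0$.

At a fixed point of $Y$, the $x_{s(a)l}$ are the weights of distinct paths to $s(a)$. Since $D\cdot\bd\le d_{t(a)j}$, every factor in the denominator then cancels against the first product. So the twisted series is polynomial in $\hbar$ at each order in $q$ and $\Phi$. By (III) and the recursion which determines them, so are its $\tau$ and $\eta$.

Now set $\hbar=0$ and restrict to $X$. The first product cancels the denominators of $\cI_Y$ belonging to paths of length at least two, and what remains is $\cI(e^{\Phi/z})$. By (III), it lies on the cone of $X$.
\end{proof}

\end{document}
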